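\documentclass[envcountsame,envcountsect,runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\botdeg}{\mathbf{0}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof that the Degree of Squares is an Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of Endrullis, Grabmayer,
  Hendriks and Zantema: if a finite-state transducer turns the sequence
  $1 0^0 1 0^1 1 0^4 1 0^9 \cdots$ into a sequence that is not ultimately
  periodic, then another transducer turns it back.
  In other words, the degree of this sequence is an atom.

  The main tool is a normal form for transducers.
  Adding to each output bit the bit $p$ places earlier, modulo~$2$,
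  preserves the degree of the output, and for a suitable $p$ it makes every
  loop that reads only zeros write only zeros.
  After this step, counting ones replaces the analysis of periodic factors
  on which the original proof rests.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite-state transducer (FST) is a deterministic automaton that writes a
finite word for every letter it reads, and so transforms infinite sequences.
Figure~\ref{fig:fst} shows an example.
It transforms the sequence of squares
$\seq{n^2} = 1 0^0 \, 1 0^1 \, 1 0^4 \, 1 0^9 \cdots$ into
\begin{equation}\label{eq:example}
  1(10)^0 \; 1(01)^1 \; 1(10)^4 \; 1(01)^9 \; 1(10)^{16} \; 1(01)^{25} \cdots .
\end{equation}

\begin{figure}
  \centering
  \begin{tikzpicture}[->,>=stealth,n/.style={circle,draw,minimum size=7mm}]
    \node[n] (a) at (0,0) {$q_0$};
    \node[n] (b) at (2.6,0) {$q_1$};
    \draw (-1,0) -- (a);
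    \draw (a) to[bend left=20] node[above] {$1|1$} (b);
    \draw (b) to[bend left=20] node[below] {$1|1$} (a);
    \draw (a) to[out=120,in=60,looseness=6] node[above] {$0|01$} (a);
    \draw (b) to[out=120,in=60,looseness=6] node[above] {$0|10$} (b);
  \end{tikzpicture}
  \caption{An FST from~\cite{EGHZ}. An edge labelled $a|w$ reads $a$ and writes $w$.}
  \label{fig:fst}
\end{figure}

Sequences that can be transduced into each other form a \emph{degree},
and transducibility orders the degrees.
The least degree~$\botdeg$ is the set of ultimately periodic sequences,
and the minimal degrees above it are called \emph{atoms}.
Endrullis, Hendriks and Klop~\cite{EHK} began the study of this order and found
a first atom, the degree of $\seq{n} = 1 0^0 1 0^1 1 0^2 \cdots$.
Endrullis, Grabmayer, Hendriks and Zantema~\cite{EGHZ} answered the question
whether there is another one by proving that the degree of $\seq{n^2}$ is an atom.
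They derive this from a characterisation of the transducts of `spiralling' sequences.
Later work builds on that characterisation:
the degree of $\seq{n^k}$ is not an atom for $k \ge 3$, although polynomials
of every positive order give rise to an atom~\cite{EKKS},
and Kaufmann~\cite{Kau} has classified the degrees below $\seq{n^3}$.
We know of no earlier proof of the theorem on squares that avoids it.

The difficulty is visible in~\eqref{eq:example}.
A transducer turns long runs of zeros into long periodic factors,
and the border between two such factors may disappear,
as in $(10)^4 \, 1 (01)^9 = 1(01)^{13}$.
In~\cite{EGHZ} these ambiguities are removed one at a time by merging factors,
using a lemma on common periods.
A calculus of weighted products records the resulting exponents,
and the remaining borders are then located by transducers with look-ahead.

Our proof uses none of this. It has three steps.
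\begin{enumerate}
  \item
    We add the output to a shifted copy of itself, modulo~$2$.
    This is invertible, and it turns all the periodic factors
    into runs of zeros at once (Lemma~\ref{lem:quiet}).
  \item
    The output now splits into pieces that all contain the same number of ones,
    and whose lengths are the values of a quadratic polynomial.
    A transducer finds these pieces by counting ones (Proposition~\ref{prop:poly}).
  \item
    One identity leads from any such polynomial back to $n^2$
    (Theorem~\ref{thm:squares}).
\end{enumerate}

The new ingredients are the first step and the counting argument that it makes possible.
Pumping along zero-loops goes back to~\cite{EHK,EGHZ}.
The statement of Proposition~\ref{prop:poly}, the operations of
Lemma~\ref{lem:basic}, and the idea of cancelling the linear term by weighting
two adjacent blocks in the third step are from~\cite{EGHZ}.
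Taking differences of a binary sequence is classical.
The first difference is the opening example of~\cite{EGHZ},
and its iterates are studied in~\cite{Diff}.

No result of these papers is assumed.
The appendix, which is not needed for the main theorem,
shows that the first step also gives a short proof of the characterisation itself.

\section{Preliminaries}\label{sec:prelims}

We write $\nat = \{0,1,2,\ldots\}$ and $\two = \{0,1\}$.
\emph{Words} are elements of $\two^*$, and \emph{sequences} are elements of $\two^\nat$.
The empty word is $\varepsilon$, the length of a word $u$ is $|u|$,
and $0^*$ is the set of words without a~$1$.
A sequence is \emph{ultimately periodic} if it has the form
$uv^\omega = uvvv\cdots$ with $v \ne \varepsilon$.
For $f : \nat \to \nat$ we put
\[
  \seq{f} \;=\; \seq{f(n)} \;=\; 1 0^{f(0)} \, 1 0^{f(1)} \, 1 0^{f(2)} \cdots ,
\]
and call the factor $10^{f(n)}$ \emph{block}~$n$ of $\seq{f}$.
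As in~\cite{EKKS}, we speak of the \emph{order} of a polynomial
and keep the word `degree' for sequences.

\section{Transducers and Their Degrees}\label{sec:degrees}

\begin{definition}\normalfont
  An \emph{FST} $T = \seq{Q,q_0,\delta,\lambda}$ consists of a finite set $Q$ of states,
  an initial state $q_0$, a transition function $\delta : Q \times \two \to Q$
  and an output function $\lambda : Q \times \two \to \two^*$.
  We write $\delta(q,u)$ for the state reached from $q$ by reading the word $u$,
  and $\lambda(q,u)$ for the concatenation of the outputs along the way.
  The latter also makes sense for a sequence~$\sigma$,
  and we put $T(\sigma) = \lambda(q_0,\sigma)$.

  For sequences $\sigma,\tau$ we write $\sigma \ge \tau$,
  and call $\tau$ a \emph{transduct} of $\sigma$, if $T(\sigma) = \tau$ for some FST~$T$.
  We write $\sigma \equiv \tau$ if $\sigma \ge \tau$ and $\tau \ge \sigma$.
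\end{definition}

Feeding the output of an FST $T$ into an FST $T'$ gives an FST $T' \circ T$.
Its states are the pairs $(q,q')$ of a state of $T$ and a state of $T'$.
On reading $a$ it moves to $(\delta(q,a),\delta'(q',w))$ and writes $\lambda'(q',w)$,
where $w = \lambda(q,a)$.
Hence $\ge$ is a preorder, and it induces a partial order on the
$\equiv$-classes~$[\sigma]$, the \emph{degrees}.

An FST can write any ultimately periodic sequence while ignoring its input.
Conversely, every transduct of $uv^\omega$ is ultimately periodic,
because two of the states $\delta(q_0,uv^j)$, $j \in \nat$, coincide.
So the ultimately periodic sequences form the least degree~$\botdeg$.

\begin{definition}\normalfont
  A degree $[\sigma] \ne \botdeg$ is an \emph{atom} if no degree lies strictly
  between $\botdeg$ and $[\sigma]$, that is,
  if $\tau \ge \sigma$ for every transduct $\tau \notin \botdeg$ of $\sigma$.
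\end{definition}

We need three elementary transductions.

\begin{lemma}\label{lem:basic}
  Let $u$ be a word, $\sigma$ a sequence, and $f : \nat \to \nat$. Then
  \begin{enumerate}
    \item[(i)] $u\sigma \equiv \sigma$;
    \item[(ii)] $\seq{f(n)} \ge \seq{A f(2n) + B f(2n+1)}$ for $A,B \in \nat$;
    \item[(iii)] $\seq{A f(n) + C} \ge \seq{f(n)}$ for integers $A \ge 1$ and $C$
      such that $A f(n) + C \ge 0$ for all $n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) An FST can prepend $u$, and an FST can drop the first $|u|$ letters.
  (ii) Keep track of the parity of the current block.
  Apply $1 \mapsto 1$, $0 \mapsto 0^A$ in even-numbered blocks,
  and $1 \mapsto \varepsilon$, $0 \mapsto 0^B$ in odd-numbered ones.
  (iii) After each $1$ delete $C$ zeros, or insert $-C$ zeros if $C < 0$.
  Then keep only every $A$-th zero.
  \qed
\end{proof}

\section{Quiet Transducers and Polynomial Sequences}\label{sec:quiet}

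In this section we first bring transducers into a normal form,
and then use it to analyse the transducts of $\seq{f}$ for polynomials~$f$.

\begin{definition}\normalfont
  A state $q$ of an FST lies on a \emph{zero-loop} if $\delta(q,0^\ell) = q$
  for some $\ell \ge 1$.
  For the least such $\ell$, the \emph{length} of the loop,
  we call $\lambda(q,0^\ell)$ the \emph{loop output} at~$q$.
  An FST is \emph{quiet} if all its loop outputs belong to $0^*$.
\end{definition}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:quiet}
  If $\rho \ge \sigma$, then $T(\rho) \equiv \sigma$ for some quiet FST~$T$.
\end{lemma}
\begin{proof}
  Let $\sigma = S(\rho)$, and let $p \ge 1$ be a common multiple of the lengths
  of the non-empty loop outputs of $S$.
  Let $D_p$ be the FST that stores the last $p$ letters read, initially $0^p$,
  and writes the sum modulo~$2$ of the current letter and the oldest stored one.
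  Thus $\tau = D_p(\sigma)$ is given by
  \[
    \tau(n) = \sigma(n) + \sigma(n-p) \pmod 2 ,
  \]
  where $\sigma(n) = 0$ for $n < 0$.
  Since $\sigma(n) = \tau(n) + \sigma(n-p) \pmod 2$,
  an FST that stores the last $p$ letters it has \emph{written}
  recovers $\sigma$ from $\tau$.
  So $T = D_p \circ S$ satisfies $T(\rho) = \tau \equiv \sigma$.

  To see that $T$ is quiet, let $(q,v)$ lie on a zero-loop of $T$,
  with loop output $d \ne \varepsilon$.
  Then $q$ lies on a zero-loop of $S$, say with loop output $c$.
  Start $T$ in $(q,v)$ on the input $0^\omega$.
  Then $S$ writes $c^\omega$, which $D_p$ turns letter by letter into $d^\omega$.
  Hence $c \ne \varepsilon$, so $|c|$ divides $p$,
  and $c^\omega$ has period $p$.
  Therefore $D_p$ writes only zeros after the first $p$ letters.
  As its output is $d^\omega$, we get $d \in 0^*$.
  \qed
\end{proof}

\begin{example}
  The sequence~\eqref{eq:example} equals $\prod_{i \ge 0} 11(01)^{x_i}$
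  with $x_i = (2i)^2 + (2i+1)^2$.
  The FST $D_2$ maps it to $1110 \prod_{i \ge 1} 101\,0^{2x_i - 1}$.
  The borders that had disappeared leave no trace,
  and each of the others is marked by two ones.
\end{example}

For a quiet FST, lengthening a long block only appends zeros to its output.

\begin{lemma}\label{lem:pump}
  Let $T = \seq{Q,q_0,\delta,\lambda}$ be quiet and let $N = |Q|!$.
  For all $q \in Q$ and $x \ge N$ there is $e \in \nat$ such that, for all $t \in \nat$,
  \[
    \delta(q,10^{x+tN}) = \delta(q,10^x)
    \qquad\text{and}\qquad
    \lambda(q,10^{x+tN}) = \lambda(q,10^x)\,0^{et} .
  \]
\end{lemma}
\begin{proof}
  As $x \ge |Q|$, some state repeats while the zeros of $10^x$ are read,
  so $q' = \delta(q,10^x)$ lies on a zero-loop.
  Its length is at most $|Q|$ and hence divides~$N$.
  So reading $0^N$ leads from $q'$ back to $q'$,
  and since $T$ is quiet the output is $0^e$ for some~$e$.
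  \qed
\end{proof}

\begin{proposition}\label{prop:poly}
  Let $f$ be a polynomial of order $k \ge 1$ with coefficients in $\nat$,
  and let $\sigma \notin \botdeg$ be a transduct of $\seq{f}$.
  Then $\sigma \ge \seq{g}$ for a polynomial $g$ of order $k$
  with coefficients in $\nat$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:quiet} we may assume that $\sigma = T(\seq{f})$
  with $T = \seq{Q,q_0,\delta,\lambda}$ quiet. Let $N = |Q|!$.
  Let $q_n$ be the state in which $T$ starts reading block~$n$,
  and let $w_n$ be its output on that block, so that $\sigma = w_0 w_1 w_2 \cdots$.

  Two of the states $q_N, q_{2N}, q_{3N}, \ldots$ coincide.
  So $q_{n_0+m} = q_{n_0}$ for some $n_0 \ge N$ and some positive multiple $m$ of $N$.
  For $n \ge n_0$ we have $f(n) \ge n \ge N$, and by the binomial theorem
  \[
    f(n+im) = f(n) + t_n(i)\,N \qquad (i \in \nat),
  \]
  where $t_n$ is a polynomial of order $k$ with coefficients in $\nat$.
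  By Lemma~\ref{lem:pump}, $q_{n+m} = q_n$ therefore implies $q_{n+m+1} = q_{n+1}$.
  Hence $q_{n+im} = q_n$ for all $n \ge n_0$ and $i \in \nat$,
  and the same lemma gives numbers $e_n \in \nat$ with
  \begin{equation}\label{eq:blocks}
    w_{n+im} = w_n \, 0^{e_n t_n(i)} \qquad (n \ge n_0,\ i \in \nat).
  \end{equation}

  Since $\sigma \notin \botdeg$, there is $s \ge n_0$ such that $w_s$ contains a~$1$.
  Up to a finite prefix, $\sigma$ is $W_0 W_1 W_2 \cdots$, where
  \[
    W_i = w_{s+im}\, w_{s+1+im} \cdots w_{s+m-1+im} .
  \]
  By~\eqref{eq:blocks}, $W_i$ arises from $W_0$ by inserting zeros at places
  after its first~$1$.
  So all the $W_i$ begin with the same word $0^h 1$
  and contain the same number $r \ge 1$ of ones.
  Moreover,
  \[
    g(i) \;:=\; |W_i| - 1 \;=\; |W_0| - 1 + \sum_{n=s}^{s+m-1} e_n t_n(i) .
  \]
  The $e_n$ in this sum are not all zero,
  for otherwise $\sigma$ would end in $W_0^\omega$.
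  Thus $g$ is a polynomial of order $k$ with coefficients in $\nat$.

  An FST that counts ones modulo $r$ can keep the first $1$ of each $W_i$
  and overwrite the other ones by zeros.
  It maps $W_0 W_1 W_2 \cdots$ to $0^h \seq{g}$.
  By Lemma~\ref{lem:basic}(i) we conclude that $\sigma \ge \seq{g}$.
  \qed
\end{proof}

\section{The Sequence of Squares}\label{sec:squares}

It remains to return from a quadratic polynomial to $n^2$.
As in~\cite{EGHZ}, we do so with a weighted sum of two adjacent blocks.

\begin{theorem}\label{thm:squares}
  The degree of $\seq{n^2}$ is an atom.
\end{theorem}
\begin{proof}
  The sequence $\seq{n^2}$ has infinitely many ones, with unbounded gaps between them,
  so it is not in $\botdeg$.
  Let $\sigma \notin \botdeg$ be a transduct of it.
  By Proposition~\ref{prop:poly} we have $\sigma \ge \seq{g}$,
  where $g(n) = an^2 + bn + c$ with $a,b,c \in \nat$ and $a \ge 1$.

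  Write $b = 2as + t$ with $s,t \in \nat$ and $t < 2a$.
  From $g(x-1) = g(x) - 2ax + a - b$ we obtain
  \begin{align*}
    t\,g(x-1) + (2a-t)\,g(x)
      &= 2a^2x^2 + 2a(b-t)x + 2ac + t(a-b) \\
      &= 2a^2(x+s)^2 + C
  \end{align*}
  for an integer $C$ that does not depend on $x$.
  Using this with $x = 2n+s+2$, together with Lemma~\ref{lem:basic}, we find
  \begin{align*}
    \seq{g(n)}
      &\equiv \seq{g(n+s+1)}                          && \text{by (i)} \\
      &\ge \seq{t\,g(2n+s+1) + (2a-t)\,g(2n+s+2)}     && \text{by (ii)} \\
      &= \seq{8a^2(n+s+1)^2 + C} \\
      &\ge \seq{(n+s+1)^2}                            && \text{by (iii)} \\
      &\equiv \seq{n^2}                               && \text{by (i).}
  \end{align*}
  Hence $\sigma \ge \seq{n^2}$, as required.
  \qed
\end{proof}

\appendix

\section{Transducts of Spiralling Sequences}

We show that Lemmas~\ref{lem:quiet} and~\ref{lem:pump} also yield the
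characterisation in~\cite[Section~4]{EGHZ}.
A function $f : \nat \to \nat$ is \emph{spiralling} if it tends to infinity
and is ultimately periodic modulo every positive integer.
In closed form, $g : \nat \to \nat$ is a \emph{weighted product} of a shift of $f$
if there are natural numbers $s_0 < s_1 < \cdots < s_\ell = s_0 + m$ with $\ell \ge 1$,
and rationals $\alpha_n \ge 0$ and $\beta_j$, such that
\begin{equation}\label{eq:weighted}
  g(i\ell + j) = \beta_j + \sum_{s_j \le n < s_{j+1}} \alpha_n f(n+im)
  \qquad (i \in \nat,\ 0 \le j < \ell).
\end{equation}

\begin{theorem}[\cite{EGHZ}]
  For spiralling $f$, a sequence $\sigma$ is a transduct of $\seq{f}$ if and only if
  $\sigma \equiv \seq{g}$ for some $g : \nat \to \nat$ of the form~\eqref{eq:weighted}.
\end{theorem}
\begin{proof}
  Let $g$ be as in~\eqref{eq:weighted},
  and let $d \ge 1$ be a common denominator of the $\alpha_n$ and $\beta_j$.
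  An FST skips $s_0$ blocks of $\seq{f}$ and then counts blocks modulo~$m$.
  In block $n+im$, where $s_0 \le n < s_\ell$,
  it replaces each $0$ by $0^{d\alpha_n}$,
  and it keeps the~$1$ exactly when $n$ is one of the $s_j$.
  A second FST counts blocks modulo $\ell$
  and changes the number of zeros in block $i\ell+j$ by $d\beta_j$.
  The result is $\seq{d\,g(n)}$, so $\seq{f} \ge \seq{g}$ by Lemma~\ref{lem:basic}(iii).

  Conversely, let $\seq{f} \ge \sigma$. If $\sigma \in \botdeg$, take $g = 0$.
  Otherwise we may assume that $\sigma = T(\seq{f})$ with $T$ quiet.
  Define $N$, $q_n$ and $w_n$ as in the proof of Proposition~\ref{prop:poly}.
  From some point on, $f(n) \ge N$ and $f \bmod N$ is periodic.
  Applying the pigeonhole principle to the states at multiples of this period,
  we find $n_0$ and $m \ge 1$ with $q_{n_0+m} = q_{n_0}$ such that
  $f(n) \ge N$ and $f(n+m) \equiv f(n) \pmod N$ for all $n \ge n_0$.
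  Put $x_n = N + (f(n) \bmod N)$ and $u_n = \lambda(q_n,10^{x_n})$.
  For $n \ge n_0$, Lemma~\ref{lem:pump} gives $q_{n+m} = q_n$ by induction,
  hence $u_{n+m} = u_n$, and it gives $e_n \in \nat$ with
  \[
    w_{n+im} = u_n \, 0^{e_n (f(n+im) - x_n)/N} \qquad (i \in \nat).
  \]

  As $\sigma \notin \botdeg$, some $u_{s_0}$ with $s_0 \ge n_0$ contains a~$1$.
  Let $s_0 < \cdots < s_\ell = s_0 + m$ list the indices $n$ from $s_0$ to $s_0+m$
  for which $u_n$ contains a~$1$.
  In $w_{s_0} w_{s_0+1} \cdots$, keep the first $1$ of each $w_n$ that has one,
  and overwrite all other ones by zeros.
  An FST can do this, and an FST can undo it:
  by counting the kept ones modulo $\ell$ it knows which $u_{s_j}$ it has entered,
  and the rest of $u_{s_j}$ is a fixed word,
  to be exchanged with as many zeros.
  The result is $0^h\seq{g}$ for some $h$ and $g$, so $\sigma \equiv \seq{g}$.
  Finally, $g(i\ell+j)$ differs from $\sum_{s_j \le n < s_{j+1}} |w_{n+im}|$
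  by a constant that depends only on $j$.
  Thus $g$ has the form~\eqref{eq:weighted} with $\alpha_n = e_n/N$.
  \qed
\end{proof}

\end{document}
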